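\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\VV{{\mathcal V}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\Disc{{\rm Disc}}
\def\Aut{{\rm Aut}}
\def\Stab{{\rm Stab}}
\def\Spec{{\rm Spec}\,}
\def\Vol{{\rm Vol}}
\def\diag{{\rm diag}}
\def\ord{{\rm ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\vspace{2ex}}

\title{A short proof of the density theorem for\\ discriminants of quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The number of fields of a given degree $n>1$ and absolute discriminant below $X$ is expected to be asymptotic to a positive multiple of $X$. Davenport and Heilbronn~\cite{DH} proved this for $n=3$, and Bhargava proved it for $n=4$ in~\cite{B4} and for $n=5$ in~\cite{B5}. The aim of this article is to give a short proof of the quintic theorem.

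\begin{theorem}[Bhargava]\label{main}
Write $N_5^{(i)}(X)$ for the number of isomorphism classes of quintic fields $K$ with exactly $5-2i$ real embeddings and $|\Disc(K)|<X$. Then
\[
\lim_{X\to\infty}\frac{N_5^{(i)}(X)}{X}=\frac1{2n_i}\prod_p\,(1+p^{-2}-p^{-4}-p^{-5}),
\]
where $n_0=120$, $n_1=12$ and $n_2=8$.
\end{theorem}

As $\Disc(K)$ has sign $(-1)^i$, these are the three assertions of \cite[Theorem~1]{B5}. Each factor in the limit is a local mass. The integer $n_i$ is the order of $\Aut_\R(\R^{5-2i}\times\C^i)$. For a set $\Sigma_p$ of isomorphism classes of \'etale quintic $\Q_p$-algebras, put
\[
\beta_p(\Sigma_p)=\Bigl(1-\frac1p\Bigr)\sum_{L\in\Sigma_p}\frac1{\#\Aut(L)\cdot\Disc_p(L)},
\]
where $\Disc_p(L)$ is the power of $p$ that generates the discriminant ideal of $L$. When $\Sigma_p$ contains all such algebras we write $\beta_p$, and this is the Euler factor in Theorem~\ref{main}.

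The proof gives two further known results~\cite{B5,Bgs} with no extra work.

\begin{theorem}\label{byproducts}
{\rm (a)} Suppose that $\Sigma_p$ contains all \'etale quintic $\Q_p$-algebras for all but finitely many $p$. If we count only those $K$ with $K\otimes\Q_p\in\Sigma_p$ for every $p$, then the limit in Theorem~$\ref{main}$ becomes $\frac1{2n_i}\prod_p\beta_p(\Sigma_p)$.

{\rm (b)} Only $o(X)$ quintic fields with $|\Disc(K)|<X$ have Galois group different from $S_5$.
\end{theorem}

Like the original proof, ours counts lattice points in the space $V$ of quadruples of $5\times5$ skew-symmetric matrices. Wright and Yukie~\cite{WY} showed that the rational orbits on $V$ classify quintic algebras, and Kable and Yukie~\cite{KY} used $V$ to bound the number of quintic fields by $O(X^{1+\epsilon})$. Bhargava's asymptotic formula rests on three substantial pieces of work. These are the parametrization of quintic rings with their sextic resolvents~\cite{HCL}, an estimate for the cusp that runs through a table of more than 150 cases, and a uniformity estimate based on bounds for the numbers of subrings and resolvents. The third can be replaced by the geometric sieve~\cite{Bgs}. The later treatments known to us, such as \cite{ST} and \cite{BSW}, still depend on the table and on the theory of integral orbits. We use neither.

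The main simplification is in the cusp. Each point of a Siegel set determines a box in $V(\R)$, and we must bound the number of irreducible lattice points in it. Rather than sort these points by their vanishing coordinates, we look at the sides of the box. If the box contains even one irreducible point, then only thirteen of its forty sides can be short. Comparing each of these with a side that is not short gives a single monomial bound, valid on the whole Siegel set (Proposition~\ref{cusp}). This bound is integrable, so the asymptotic count follows from Riemann sums and dominated convergence.

The second simplification is that integral orbits need not be classified. For each \'etale quintic $\Q_p$-algebra we choose one integral representative, written down from a polynomial. We then weight these representatives so that every field is counted once. The few properties of the weights that the sieve needs come from comparing volumes. We also define the discriminant on $V$ as the Jacobian of the group action, so there is no Jacobian to compute.

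Several ingredients are adapted from earlier work. Proposition~\ref{orbits} is the theorem of Wright and Yukie, and Lemma~\ref{seven} is Bhargava's reducibility criterion \cite[Lemma~10]{B5}; we prove both. Averaging over fundamental domains and the argument of Lemma~\ref{generic} also come from \cite{B4,B5}. Products over the sides of a box are used by Yukie~\cite{Yukie} to estimate theta series. Closest to our view of the cusp is the work of Vemulapalli~\cite{Vem}, who counts quintic rings with given successive minima by a piecewise linear exponent on a polytope; see also \cite{LVW} for a geometric analogue. Selecting rational orbits by local test functions goes back to Datskovsky and Wright~\cite{DW}. Our use of local weights and the product formula follows Bhargava and Shankar~\cite{BS}, and the division of the uniformity estimate into two cases follows \cite{Bgs}. What we believe to be new is the thirteen-term comparison in Proposition~\ref{cusp}, and the use of volumes in Section~3 in place of the theory of quintic rings.

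Apart from textbook material, we quote only the reduction theory and covolume of $\SL_n(\Z)$, Serre's mass formula, and Ekedahl's sieve. Each is stated where it is used. We do not pursue error terms, or the count of nonmaximal orders in \cite[Theorem~2]{B5}.

\section{On the orbits of quadruples of $5\times5$ skew-symmetric matrices}

We regard a quadruple $v=(A,B,C,D)\in V$ as a skew-symmetric matrix
\[
v(t)=t_1A+t_2B+t_3C+t_4D=(m_{ij})
\]
of linear forms in the row vector $t$. Its forty coordinates are $a_{ij},b_{ij},c_{ij},d_{ij}$ with $i<j$. A pair $\gamma=(g,h)\in\GL_4\times\GL_5$ acts by $(\gamma v)(t)=h\,v(tg)\,h^T$. We work with the 40-dimensional group
\[
G=\{(g,h):(\det g)^2(\det h)^3=1\}
\]
and its character $\chi(g,h)=\det g\,(\det h)^2$. The following facts are easily checked.
\begin{itemize}
\item[(G1)] On $G$ we have $\det g=\chi^{-3}$ and $\det h=\chi^2$. Thus $\chi$ makes $G$ a semidirect product of $G^1=\SL_4\times\SL_5$ and $\GL_1$ over $\Z$, and $\gamma\in G$ has determinant $(\det g)^{10}(\det h)^{16}=\chi(\gamma)^2$ on $V$.
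\item[(G2)] The pairs of scalars in $G$ are the elements $(u^{-15},u^8)$. Such an element acts on $V$ as multiplication by $u$, and has $\chi=u^{20}$.
\item[(G3)] The group $\GL_4\times\GL_5$ is the direct product of $G$ and $\{(u^{-2},u)\}$. So $G$ inherits from $\GL_n$ the local-global principle for lattices: the cosets in $G(\Z)\backslash G(\Q)$ correspond bijectively to the families of cosets in $\prod_pG(\Z_p)\backslash G(\Q_p)$ that are trivial for almost all $p$.
\end{itemize}

Let $\Delta(v)$ be the determinant, in fixed $\Z$-bases, of the linear map ${\rm Lie}(G)\to V$ given by $\xi\mapsto\xi v$. This is an integral form of degree 40 in $v$. Since the adjoint action has determinant 1, we have
\[
\Delta(\gamma v)=\chi(\gamma)^2\Delta(v).
\]
Let $V^\circ$ be the locus $\Delta\neq0$.

Let $Q(v)$ be the column of the five signed $4\times4$ Pfaffians $Q_1,\dots,Q_5$ of $v(t)$. For example,
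\begin{equation}\label{Q5}
Q_5=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}.
\end{equation}
They transform by the rule
\begin{equation}\label{pf}
Q(\gamma v)(t)=\det(h)\,h^{-T}Q(v)(tg).
\end{equation}
They cut out a subscheme $Z_v\subset\P^3$, whose points are those $t$ at which $v(t)$ has rank at most 2. By (\ref{pf}), the map $t\mapsto tg^{-1}$ carries $Z_v$ to $Z_{\gamma v}$.

We shall see that for $v\in V^\circ$ the scheme $Z_v$ is the spectrum of an \'etale quintic algebra $K_v$. We call $v\in V(\Q)$ {\it irreducible} if $\Delta(v)\ne0$ and $K_v$ is a field. For a $G(\Z)$-invariant function $F:V(\Z)\to[0,1]$, put
\[
N^{(i)}(F;X)=\sum_v\frac{F(v)}{\#\Stab_{G(\Z)}(v)},
\]
where $v$ runs over the irreducible $G(\Z)$-orbits in $V(\Z)$ with $|\Delta(v)|<X$ and $K_v\otimes\R\cong\R^{5-2i}\times\C^i$. Let $N(F;X)$ be the sum of these three quantities. We identify sets with their indicator functions, and we measure densities in $V(\Z)$ using the cubes $[-T,T]^{40}$. Put $\VV=\zeta(2)^2\zeta(3)^2\zeta(4)^2\zeta(5)$.

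This section is devoted to the following counting theorem.

\begin{theorem}\label{count}
{\rm (a)} We have $N(V(\Z);X)=O(X)$ uniformly for $X>0$.

{\rm (b)} If $F$ is periodic with mean value $\mu(F)$, then
\[
\lim_{X\to\infty}\frac{N^{(i)}(F;X)}{X}=\frac{\VV}{2n_i}\,\mu(F).
\]

{\rm (c)} If $S_M$ is a sequence of $G(\Z)$-invariant subsets of $V(\Z)$ whose upper densities tend to $0$, then $\lim_{M\to\infty}\limsup_{X\to\infty}N(S_M;X)/X=0$.
\end{theorem}

Subsections 2.1 and 2.2 describe the orbits over a field and fix measures. The cusp is treated in Subsection~2.3, and Theorem~\ref{count} is proved in Subsection~2.4.

\subsection{Orbits over a field}

To a monic quintic $f=x^5+f_4x^4+\dots+f_0$ over any ring $R$, attach the element $v_f\in V(R)$ whose upper triangle is
\[
v_f(t)=\begin{pmatrix}
0&0&t_1&t_2&t_3\\
&0&t_2&t_3&t_4\\
&&0&t_4&-f_4t_4\\
&&&0&f_0t_1+f_1t_2+f_2t_3+f_3t_4\\
&&&&0
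\end{pmatrix}.
\]
Up to sign, $Q_3,Q_4,Q_5$ are the $2\times2$ minors of $\bigl(\begin{smallmatrix}t_1&t_2&t_3\\t_2&t_3&t_4\end{smallmatrix}\bigr)$. They define the twisted cubic $t=(1,x,x^2,x^3)$. On this curve $Q_1$ and $Q_2$ become $xf(x)$ and $-f(x)$, and $Q_1$ does not vanish at the point at infinity $(0,0,0,1)$. Hence the five Pfaffians are linearly independent, and
\begin{equation}\label{Zf}
Z_{v_f}\cong\Spec R[x]/(f).
\end{equation}

\begin{proposition}\label{orbits}
Let $k$ be a field of characteristic $0$, and let $v,v'\in V^\circ(k)$.

{\rm (a)} The Pfaffians of $v$ are linearly independent, and $Z_v$ consists of five reduced geometric points, no four of them coplanar. In particular $Z_v=\Spec K_v$ for an \'etale quintic $k$-algebra $K_v$. Every such algebra occurs.

{\rm (b)} The elements of $G(k)$ taking $v$ to $v'$ correspond bijectively to the $k$-isomorphisms $Z_v\to Z_{v'}$. In particular, $K_v$ determines the $G(k)$-orbit of $v$, and $\Stab_{G(k)}(v)\cong\Aut(K_v)$.
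\end{proposition}

\begin{proof}
First work over $\bar k$, and let $f$ be separable. The five points of $Z_{v_f}$ are distinct points of a twisted cubic, so no four are coplanar. Suppose that $(g,h)\in G$ fixes $v_f$ and each of these points. Then $g$ is scalar. By (\ref{pf}) and the independence of the Pfaffians, $h$ is also scalar, so $(g,h)=1$ by (G2). Thus the stabilizer of $v_f$ embeds in $S_5$. Its Lie algebra is therefore zero, which means that $\Delta(v_f)\ne0$.

Every orbit in $V^\circ$ is open, and $V$ is irreducible, so $V^\circ(\bar k)$ is a single orbit. This proves (a), since every \'etale quintic $k$-algebra has the form $k[x]/(f)$.

We next show that the stabilizer is all of $S_5$. Take quintics $e,f\in\Q[x]$, where $e$ has five distinct rational roots and $f$ has Galois group $S_5$. Choose $\gamma\in G(\bar\Q)$ with $\gamma v_e=v_f$. For $\sigma\in{\rm Gal}(\bar\Q/\Q)$, the element $\gamma^{-1}\sigma(\gamma)$ fixes $v_e$ and sends $z\in Z_{v_e}$ to $\gamma^{-1}\sigma(\gamma z)$. All permutations of $Z_{v_e}$ arise in this way.

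It follows that each bijection $Z_v(\bar k)\to Z_{v'}(\bar k)$ is induced by a unique $\gamma\in G(\bar k)$ with $\gamma v=v'$. By uniqueness, $\gamma$ lies in $G(k)$ exactly when the bijection commutes with the Galois action. This proves (b).
\end{proof}

\begin{lemma}\label{disc}
There is a constant $\kappa_0\in\Q^\times$ with $\Delta(v_f)=\kappa_0\,\Disc(f)$ for all $f$. Moreover, $\Delta$ has no repeated factor over $\bar\Q$.
\end{lemma}

\begin{proof}
The polynomial $\Delta(v_f)$ in $f_0,\dots,f_4$ can vanish only where the absolutely irreducible polynomial $\Disc(f)$ does. So it equals $\kappa_0\Disc(f)^m$ for some $\kappa_0\ne0$ and $m\ge0$. Replacing $f(x)$ by $u^5f(x/u)$ multiplies $\Disc(f)$ by $u^{20}$. It changes $v_f$ by the element
\[
\bigl(\diag(u^{-6},u^{-7},u^{-8},u^{-9}),\ \diag(u^2,u^3,u^4,u^5,u^6)\bigr)\in G,
\]
for which $\chi^2=u^{20}$. Hence $m=1$.

Since $G$ is connected, each irreducible factor $P$ of $\Delta$ transforms by a character of $G$. This character is a power of $\chi$, so $\deg P$ is a multiple of 20 by (G2). If $P^2$ divided $\Delta$, then $\Delta$ would be a square over $\bar\Q$, and so would $\Disc(f)$, which is absurd.
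\end{proof}

The value of $\kappa_0$ will cancel from the final answer.

\subsection{Measures and reduction theory}

For $k=\R$ or $\Q_p$, give $V(k)$ its standard measure. Give $G(k)$ and $G^1(k)$ the Haar measures defined by $\Z$-bases of their Lie algebras, so that $d\gamma=d\gamma^1\,d\chi/|\chi|$. Then
\begin{equation}\label{volp}
\Vol(G(\Z_p))=\frac{\#G(\F_p)}{p^{40}}=\Bigl(1-\frac1p\Bigr)\nu_p,
\qquad \nu_p=\prod_{j=2}^4(1-p^{-j})\prod_{j=2}^5(1-p^{-j}).
\end{equation}
Note that $\prod_p\nu_p=\VV^{-1}$, and that $\Vol(G(\Z_p))$ is bounded below independently of $p$. With this normalization $\SL_n(\Z)$ has covolume $\zeta(2)\cdots\zeta(n)$ in $\SL_n(\R)$ (see~\cite{Langlands}), so
\begin{equation}\label{volinf}
\Vol(G^1(\Z)\backslash G^1(\R))=\VV.
\end{equation}

Let $v\in V^\circ(k)$. By the definition of $\Delta$, the orbit map $\gamma\mapsto\gamma v$ has Jacobian $\Delta(\gamma v)$. By Proposition~\ref{orbits}, its fibers have $\#\Aut(K_v)$ elements. Thus for measurable $\phi\ge0$ we have
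\begin{equation}\label{jac}
\int_{G(k)}\phi(\gamma v)\,d\gamma=\#\Aut(K_v)\int_{G(k)v}\phi(v')\,\frac{dv'}{|\Delta(v')|}.
\end{equation}
In the same way, if $k=\Q_p$ then $G(\Z_p)v$ is compact and open, and
\begin{equation}\label{orbvol}
\Vol(G(\Z_p)v)=\frac{|\Delta(v)|_p\,\Vol(G(\Z_p))}{\#\Stab_{G(\Z_p)}(v)}\gg|\Delta(v)|_p,
\end{equation}
with an absolute implied constant.

\begin{lemma}\label{generic}
There are periodic $G(\Z)$-invariant sets $T_M\subset V(\Z)$, with densities tending to $0$, such that $v\notin T_M$ implies that $\Delta(v)\neq0$ and that $K_v$ is a field with Galois group $S_5$.
\end{lemma}

\begin{proof}
For each large $p$, choose monic quintics $e,f\in\Z_p[x]$ that are separable modulo $p$ and factor modulo $p$ with degrees $(5)$ and $(2,1,1,1)$ respectively. By Lemma~\ref{disc} and (\ref{orbvol}), the sets $U_p=G(\Z_p)v_e$ and $U_p'=G(\Z_p)v_f$ have volume $\gg1$. Let $T_M$ consist of those $v$ that lie in no $U_p$ with $p\le M$, together with those that lie in no $U_p'$ with $p\le M$. Its density tends to 0 by the Chinese remainder theorem. If $v\notin T_M$, then the Galois action on $Z_v$ includes a 5-cycle and a transposition, and these generate $S_5$.
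\end{proof}

We use reduction theory in the following classical form~\cite{Borel}. There is a fundamental domain $\mathcal F$ for $G^1(\Z)\backslash G^1(\R)$ whose elements have the shape $\gamma=n\tau\omega$. Here $n$ lies in a fixed compact set of pairs of unipotent lower triangular matrices, $\omega\in\SO_4\times\SO_5$, and
\[
\tau=\bigl(\diag(x_1,\dots,x_4),\,\diag(y_1,\dots,y_5)\bigr)\in G^1(\R)
\]
has positive entries satisfying
\[
r_l:=x_{l+1}/x_l\ge\tfrac12\quad(1\le l\le3),\qquad s_i:=y_{i+1}/y_i\ge\tfrac12\quad(1\le i\le4).
\]
In these coordinates Haar measure is a constant multiple of
\begin{equation}\label{haar}
r_1^{-3}r_2^{-4}r_3^{-3}\,s_1^{-4}s_2^{-6}s_3^{-6}s_4^{-4}\;dn\,d^\times r\,d^\times s\,d\omega.
\end{equation}
The elements $\tau^{-1}n\tau$ are bounded, so $\gamma\in\tau\Omega$ for a fixed compact set $\Omega$.

\subsection{Estimates on irreducible quadruples in the cusp}

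Label the $(i,j)$ entry of the $l$th matrix of a quadruple by $(l,i,j)$, where $i<j$, and call $l+i+j$ its {\it level}. For two coordinates $z,z'$, write $z'\le z$ if this inequality holds for each of the three indices. The coordinates of level 8 are
\[
a_{25},\quad a_{34},\quad b_{15},\quad b_{24},\quad c_{14},\quad c_{23},\quad d_{13}.
\]
In any coordinate other than $a_{12}$, some index can be lowered by one. So every coordinate of level at least 8 is $\ge$ one of these seven.

\begin{lemma}\label{seven}
Let $v\in V(\Q)$ be irreducible, and let $z$ have level $8$. Then some coordinate $z'\le z$ is nonzero on $v$.
\end{lemma}

\begin{proof}
The five points of $Z_v$ are conjugate and not coplanar, so none of them lies on a rational plane. Suppose that all $z'\le z$ vanish on $v$. We will find a point of $Z_v$ on a rational plane.

Let $z$ be $c_{14}$, $c_{23}$ or $d_{13}$. By (\ref{Q5}), the nonzero form $Q_5$ is divisible by $t_4$ in the first two cases, and equals $m_{14}m_{23}$ in the third. So $Z_v$ lies on the union of two rational planes.

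In the other four cases, some nontrivial $\bar\Q$-linear combination of $A$ and $B$ has rank at most 2, which gives a point of $Z_v$ with $t_4=0$. If $z=a_{25}$, then $A$ is supported on a $3\times3$ block. If $z=a_{34}$, then $A$ is supported on the last row and column. If $z=b_{24}$, then the same is true of a combination of $A$ and $B$ whose $(3,4)$ entry vanishes. If $z=b_{15}$, then $t_1A+t_2B$ is supported on a $4\times4$ block, and we take a zero of the Pfaffian of that block.
\end{proof}

The next proposition is the only estimate for the cusp that we need.

\begin{proposition}\label{cusp}
Let $H\subset V(\R)$ be bounded. For all $\lambda>0$ and $\gamma=n\tau\omega\in\mathcal F$, the number of irreducible points of $V(\Z)$ in $\lambda\gamma H$ is $O_H(\lambda^{40}\,\Phi(\gamma))$, where
\[
\Phi(\gamma)=r_1^{5/2}\,r_2^{3}\,r_3^{2}\;s_1^{3}\,s_2^{11/2}\,s_3^{5}\,s_4^{3}.
\]
The function $\Phi$ is integrable on $\mathcal F$.
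\end{proposition}

\begin{proof}
Give the coordinate $z=(l,i,j)$ the weight $w(z)=\lambda x_ly_iy_j$. The product of the forty weights is $\lambda^{40}$, and $z'\le z$ implies $w(z')\ll w(z)$. Since $\gamma\in\tau\Omega$, the set $\lambda\gamma H$ lies in a box $|z|\ll w(z)$. So the number of lattice points in it is
\begin{equation}\label{box}
\ll\prod_z\bigl(1+w(z)\bigr)=\lambda^{40}\prod_z\bigl(1+w(z)^{-1}\bigr).
\end{equation}

We may assume that the box contains an irreducible lattice point. A nonzero integer has absolute value at least 1, so Lemma~\ref{seven} gives $w(z)\gg1$ for each $z$ of level 8, and hence for each $z$ of level at least 8. The corresponding factors on the right of (\ref{box}) are bounded.

There remain thirteen coordinates $z$, of level at most 7. If $z^*\ge z$ has level 8, then both $1$ and $w(z)$ are $\ll w(z^*)$, and so
\begin{equation}\label{compare}
1+w(z)^{-1}\ll w(z^*)/w(z).
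\end{equation}
We choose $z^*$ as follows.
\[
\begin{array}{c|c|l}
z&z^*&w(z^*)/w(z)\\\hline
a_{12}&a_{25}&s_1s_2s_3s_4\\
a_{13}&a_{25}&s_1s_3s_4\\
a_{14}&a_{34}&s_1s_2\\
a_{15}&b_{15}&r_1\\
a_{23}&b_{24}&r_1s_3\\
a_{24}&a_{34}&s_2\\
a_{24}&b_{24}&r_1
\end{array}
\qquad\qquad
\begin{array}{c|c|l}
z&z^*&w(z^*)/w(z)\\\hline
b_{12}&b_{15}&s_2s_3s_4\\
b_{13}&c_{14}&r_2s_3\\
b_{14}&c_{14}&r_2\\
b_{23}&c_{23}&r_2\\
c_{12}&d_{13}&r_3s_2\\
c_{13}&d_{13}&r_3\\
d_{12}&d_{13}&s_2
\end{array}
\]
For $a_{24}$ we use the geometric mean $(r_1s_2)^{1/2}$ of the two bounds listed. The product of the thirteen bounds is $\Phi(\gamma)$, which proves the estimate.

Finally, multiplying $\Phi$ by the density in (\ref{haar}) gives
\[
(r_1s_2)^{-1/2}\,(r_2r_3s_1s_3s_4)^{-1}.
\]
All seven exponents are negative, so $\Phi$ is integrable.
\end{proof}

\subsection{Averaging and the main term}

We now prove Theorem~\ref{count}. Fix $i$, and let $V^{(i)}$ be the $G(\R)$-orbit of those $v\in V^\circ(\R)$ with $K_v\cong\R^{5-2i}\times\C^i$. The group $G(\R)$ is the product of the positive scalars of (G2) and the subgroup $G^\pm$ where $\chi=\pm1$. The latter acts transitively, with finite stabilizers, on the hypersurface $|\Delta|=1$ in $V^{(i)}$.

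Choose a continuous compactly supported function $\psi_0\ge0$ on this hypersurface, scaled so that $\int_{G^\pm}\psi_0(\gamma v)\,d\gamma=1$ for one, and hence every, point $v$ on it. Define $\psi$ on $V(\R)$ by setting $\psi(uv)=\psi_0(v)$ for such $v$ and $0<u<1$, and $\psi=0$ elsewhere. Then $\psi$ is bounded, has bounded support, and is Riemann integrable. For $v\in V(\R)$, the integral $\int_{G^\pm}\psi(\gamma^{-1}v)\,d\gamma$ is 1 if $v\in V^{(i)}$ and $|\Delta(v)|<1$, and is 0 otherwise. Applying (\ref{jac}) to $\phi=|\Delta|\psi$, at a point with $|\Delta|=1$, gives
\begin{equation}\label{psi}
\int_{V(\R)}\psi(v)\,dv=\frac1{n_i}\int_0^1\chi^2\,\frac{d\chi}{\chi}=\frac1{2n_i}.
\end{equation}

Since $G(\Z)$ contains an element with $\chi=-1$, the set $\mathcal F$ is also a fundamental domain for $G(\Z)\backslash G^\pm$. Put $\lambda=X^{1/40}$. Unfolding the integral below, one $G(\Z)$-orbit at a time, shows that
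\begin{equation}\label{avg}
\frac{N^{(i)}(F;X)}{X}=\int_{\mathcal F}\ \lambda^{-40}\!\!\sum_{\substack{v\in V(\Z)\\ \text{irreducible}}}\!\!F(v)\,\psi(\gamma^{-1}v/\lambda)\ d\gamma.
\end{equation}
By Proposition~\ref{cusp} the integrand is $O(\Phi(\gamma))$, uniformly in $\lambda$ and $F$. This proves (a), and it allows us to take limits inside the integral.

Let $F$ be periodic, and fix $\gamma$. By Lemma~\ref{generic} the points that are not irreducible have density 0, so including them changes the integrand by $o(1)$ as $\lambda\to\infty$. It then becomes a combination of Riemann sums, one for each residue class. As $\gamma$ has determinant 1 on $V$, it tends to $\mu(F)\int\psi$. Part (b) follows from (\ref{volinf}), (\ref{psi}) and dominated convergence.

For (c), take $F=S_M$, and let $I_M(\gamma)$ be the limit superior of the integrand as $\lambda\to\infty$. By Fatou's lemma, $\limsup N^{(i)}(S_M;X)/X\le\int_{\mathcal F}I_M$. For fixed $\gamma$, the number $I_M(\gamma)$ is at most a constant times the upper density of $S_M$, so it tends to 0 as $M\to\infty$. Since $I_M\ll\Phi$, dominated convergence completes the proof. $\Box$

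\section{Weighted quadruples and Theorems 1 and 2}

A quintic field corresponds to one rational orbit but to many integral orbits. In Subsection~3.1 we construct local weights that correct for this. Subsection~3.2 shows that the weights at large primes can be neglected, and Subsection~3.3 completes the proofs.

\subsection{Local weights}

\begin{lemma}\label{reps}
There is a rational number $\kappa>0$ with the following property. For every prime $p$ and every \'etale quintic $\Q_p$-algebra $L$, there is an element $v_L\in V(\Z_p)$ with
\[
K_{v_L}\cong L\qquad\text{and}\qquad|\Delta(v_L)|_p=|\kappa|_p/\Disc_p(L).
\]
For $p\ge5$ we may take $v_L=v_f$, where $f$ is monic and $\Z_p[x]/(f)$ is the maximal order $\O_L$.
\end{lemma}

\begin{proof}
The ring $\O_L/p\O_L$ is a product of rings $\F_{p^d}[\varepsilon]/(\varepsilon^e)$. Each of these is isomorphic to $\F_p[x]/(P^e)$ for any monic irreducible $P$ of degree $d$. If $p\ge5$, the polynomials $P$ can be chosen distinct. Then $\O_L/p\O_L$ is generated by one element, and so is $\O_L$ by Nakayama's lemma. Write $\O_L=\Z_p[x]/(f)$. By (\ref{Zf}) and Lemma~\ref{disc}, the element $v_f$ has algebra $L$ and $|\Delta(v_f)|_p=|\kappa_0|_p/\Disc_p(L)$.

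If $p$ is 2 or 3, write $L=\Q_p[x]/(f)$. The discriminants of $f$ and $L$ differ by a square, and $\chi:G(\Q_p)\to\Q_p^\times$ is onto. So some $v\in G(\Q_p)v_f$ has $|\Delta(v)|_p=|\kappa_0|_p/\Disc_p(L)$. There are only finitely many such $L$, so for a suitable $m$ all the elements $v_L=6^mv$ are integral. Now take $\kappa=6^{40m}|\kappa_0|$.
\end{proof}

Fix these elements, and fix sets $\Sigma_p$ as in Theorem~\ref{byproducts}. Let $m_L$ be the index of $\Stab_{G(\Z_p)}(v_L)$ in $\Stab_{G(\Q_p)}(v_L)$. Define $\phi_p$ on $V(\Q_p)$ to be $1/m_L$ on the orbit $G(\Z_p)v_L$ for each $L\in\Sigma_p$, and 0 elsewhere. This function is $G(\Z_p)$-invariant, locally constant, and supported in $V(\Z_p)$.

The set of $\gamma\in G(\Q_p)$ with $\gamma v_L\in G(\Z_p)v_L$ is $G(\Z_p)\Stab_{G(\Q_p)}(v_L)$, which consists of $m_L$ cosets of $G(\Z_p)$. Hence, for $v\in V^\circ(\Q_p)$,
\begin{equation}\label{one}
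\sum_{\gamma\in G(\Z_p)\backslash G(\Q_p)}\phi_p(\gamma v)=
\begin{cases}1&\text{if }K_v\in\Sigma_p,\\0&\text{otherwise.}\end{cases}
\end{equation}
By (\ref{volp}) and (\ref{orbvol}) we also have
\begin{equation}\label{mass}
\int\phi_p=\Vol(G(\Z_p))\sum_{L\in\Sigma_p}\frac{|\Delta(v_L)|_p}{\#\Aut(L)}=|\kappa|_p\,\nu_p\,\beta_p(\Sigma_p).
\end{equation}

We recall how $\beta_p$ is evaluated, following~\cite{Bmass}. Serre's mass formula~\cite{Serre} concerns the totally ramified extensions of degree $e$ of a local field with $q$ residue classes. It says that if each isomorphism class is weighted by the absolute value of its discriminant, divided by its number of automorphisms, then the total is $q^{1-e}$. Apply this to the unramified extension of $\Q_p$ of degree $d$, which embeds in $d$ ways in any field of residue degree $d$. We find that the fields over $\Q_p$ with residue degree $d$ and ramification index $e$ have total weight $p^{d(1-e)}/d$. Summing over \'etale algebras $L$ of all degrees therefore gives
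\[
\sum_L\frac{T^{\deg L}}{\#\Aut(L)\,\Disc_p(L)}=\exp\Bigl(\sum_{d,e\ge1}\frac{p^{d(1-e)}T^{de}}d\Bigr)=\prod_{e\ge1}\frac1{1-p^{1-e}T^e}.
\]
The coefficient of $T^5$ is $1+p^{-1}+2p^{-2}+2p^{-3}+p^{-4}$, and so
\begin{equation}\label{beta}
\beta_p=1+p^{-2}-p^{-4}-p^{-5}.
\end{equation}

\subsection{A uniformity estimate}

Throughout this subsection $p$ is sufficiently large. In particular $p\ge5$, $\kappa$ is a $p$-adic unit, and $\Sigma_p$ contains all \'etale quintic algebras. Implied constants do not depend on $p$. We call $v\in V(\Z_p)$ {\it singular at $p$} if $\Delta$ and all its partial derivatives vanish at $v$ modulo $p$. This condition is $G(\Z_p)$-invariant.

\begin{lemma}\label{local}
Let $v\in V(\Z_p)$ satisfy $\Delta(v)\ne0$.

{\rm (a)} If $p^2\nmid\Delta(v)$, then $\phi_p(v)=1$.

{\rm (b)} If $v$ is not singular at $p$, then $\Disc_p(K_v)\le p$.
\end{lemma}

\begin{proof}
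(a) By (\ref{mass}) and (\ref{beta}), the nonnegative function $1-\phi_p$ has integral $O(p^{-2})$ over $V(\Z_p)$. If $\phi_p(v)\neq1$, then $1-\phi_p\ge\frac12$ on the whole orbit $G(\Z_p)v$. This orbit has volume $\gg p^{-1}$ by (\ref{orbvol}), a contradiction for large $p$.

(b) Since $v$ is not singular, it is congruent modulo $p$ to some $v'$ with $p^2\nmid\Delta(v')$. By (a), $v'$ lies in one of the orbits $G(\Z_p)v_L$. We may therefore assume that $v\equiv v_f\pmod p$, where $p^2\nmid\Disc(f)$. Then $f$ has at least three simple roots in $\bar\F_p$.

The $\Z_p$-scheme $Z_v$ is projective with finite fibers, so it equals $\Spec R$ for a finite $\Z_p$-algebra $R$. We have $R\otimes\Q_p=K_v$, and $R/pR\cong\F_p[x]/(f)$ by (\ref{Zf}). Both have dimension 5. Nakayama's lemma now gives $R\cong\Z_p[x]/(\tilde f)$ for a monic $\tilde f\equiv f\pmod p$. By Hensel's lemma, $K_v$ is the product of an unramified algebra and an algebra of degree at most 2. As $p$ is odd, $\Disc_p(K_v)\le p$.
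\end{proof}

Let $S_M$ be the set of $v\in V(\Z)$ that are singular at some prime $p>M$. Let $W_p$ be the set of $v\in V(\Z)$ that are not singular at $p$ but satisfy $p^2\mid\Delta(v)$.

\begin{proposition}\label{tail}
{\rm (a)} $\lim_{M\to\infty}\limsup_{X\to\infty}N(S_M;X)/X=0$.

{\rm (b)} $N(W_p;X)=O(X/p^2)$.
\end{proposition}

\begin{proof}
(a) Ekedahl's sieve (\cite{Ekedahl}; see also \cite[Lemma~5.1]{Poonen}) is the following statement. If two integral polynomials are coprime over $\Q$, then the set of integer points where their values have a common prime factor exceeding $M$ has upper density tending to 0 as $M\to\infty$. Since $\Delta$ has no repeated factor, it is coprime to some integral linear combination of its partial derivatives. So the upper density of $S_M$ tends to 0, and Theorem~\ref{count}(c) applies.

(b) For $j\ge2$, let $E_j$ be the set of $v\in V(\Z_p)$ that are not singular at $p$ and have $\ord_p\Delta(v)=j$. The form $\Delta$ is nonzero modulo $p$ by Lemma~\ref{disc}, so it has at most $40p^{39}$ zeros in $V(\F_p)$. In the residue class of a nonsingular zero, a proportion $p^{1-j}$ of the points satisfy $p^j\mid\Delta$, by Hensel's lemma. Hence $\Vol(E_j)\le40p^{-j}$.

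Let $v\in E_j\cap V(\Z)$ be irreducible, and put $L=K_v\otimes\Q_p$. By Proposition~\ref{orbits} and (G3), there is a $\gamma\in G(\Q)$ that lies in $G(\Z_q)$ for all $q\ne p$ and takes $v$ into $G(\Z_p)v_L$. Then $v'=\gamma v$ is an irreducible point of $V(\Z)$. By Lemma~\ref{local}(b), $\ord_p\Delta(v')$ is 0 or 1. It has the parity of $j$, because $\Delta(v')=\chi(\gamma)^2\Delta(v)$. Therefore
\[
|\Delta(v')|=p^{-2\lfloor j/2\rfloor}\,|\Delta(v)|.
\]

We claim that for fixed $j$, each $G(\Z)$-orbit of points $v'$ arises from $O(1)$ orbits of points $v$. Fix a representative $v'$. By (G3), the orbit of $v=\gamma^{-1}v'$ is determined by the coset $G(\Z_p)\gamma^{-1}$. This coset lies in the set $\{\delta\in G(\Q_p):\delta v'\in E_j\}$. By (\ref{jac}) that set has measure at most $120\,p^j\,\Vol(E_j)=O(1)$, so it contains $O(1)$ cosets of $G(\Z_p)$. This proves the claim.

The stabilizers in the definition of $N$ have bounded order. Theorem~\ref{count}(a) therefore gives
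\[
N(W_p;X)\ll\sum_{j\ge2}N\bigl(V(\Z);\,Xp^{-2\lfloor j/2\rfloor}\bigr)\ll\sum_{j\ge2}Xp^{-2\lfloor j/2\rfloor}\ll X/p^2.
\]
\end{proof}

\subsection{Proofs of Theorems 1 and 2}

For $v\in V^\circ(\Q)$ put $\phi(v)=\prod_p\phi_p(v)$. Almost all factors equal 1, by Lemma~\ref{local}(a). If $\phi(v)\ne0$, then $v\in V(\Z)$, and $|\Delta(v)|=\kappa\,|\Disc(K_v)|$ by Lemma~\ref{reps}.

Let $K$ be a quintic field. By Proposition~\ref{orbits}, the points with $K_v\cong K$ form a single orbit $G(\Q)v_0$, with stabilizer $\Aut(K)$. By the orbit-stabilizer theorem and (G3),
\begin{align*}
\sum_{v\in G(\Z)\backslash G(\Q)v_0}\frac{\phi(v)}{\#\Stab_{G(\Z)}(v)}
&=\frac1{\#\Aut(K)}\sum_{\gamma\in G(\Z)\backslash G(\Q)}\phi(\gamma v_0)\\
&=\frac1{\#\Aut(K)}\prod_p\ \sum_{\gamma\in G(\Z_p)\backslash G(\Q_p)}\phi_p(\gamma v_0).
\end{align*}
Here we have used that for almost all $p$ the trivial coset contributes 1, and is thus the only contributing coset by (\ref{one}). Evaluating the product by (\ref{one}), we obtain the exact formula
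\begin{equation}\label{exact}
N^{(i)}(\phi;\kappa X)=\sum_K\frac1{\#\Aut(K)}.
\end{equation}
The sum is over the isomorphism classes of quintic fields with $5-2i$ real embeddings, $|\Disc(K)|<X$, and $K\otimes\Q_p\in\Sigma_p$ for all $p$.

\vspace{2ex}
\noindent{\bf Proof of Theorem 2(b):} Impose no local conditions. If $K$ does not have Galois group $S_5$, then all integral points with $K_v\cong K$ lie in the sets $T_M$ of Lemma~\ref{generic}. Since $\phi\le1$ and $\#\Aut(K)\le5$, the calculation above shows that there are at most $5N(T_M;\kappa X)$ such fields with $|\Disc(K)|<X$. Now apply Theorem~\ref{count}(c). $\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorems 1 and 2(a):} The truncated product $\phi_{\le M}=\prod_{p\le M}\phi_p$ is periodic and $G(\Z)$-invariant on $V(\Z)$. By Theorem~\ref{count}(b) and (\ref{mass}),
\begin{equation}\label{trunc}
\lim_{X\to\infty}\frac{N^{(i)}(\phi_{\le M};\kappa X)}{X}=\frac{\kappa\VV}{2n_i}\prod_{p\le M}|\kappa|_p\,\nu_p\,\beta_p(\Sigma_p).
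\end{equation}
Let $M$ be large. If $v\in V(\Z)$ is irreducible and $\phi(v)\ne\phi_{\le M}(v)$, then $p^2\mid\Delta(v)$ for some $p>M$, by Lemma~\ref{local}(a). So $v$ lies in $S_M$ or in $W_p$. It follows that
\[
0\le N^{(i)}(\phi_{\le M};\kappa X)-N^{(i)}(\phi;\kappa X)\le N(S_M;\kappa X)+\sum_{p>M}N(W_p;\kappa X).
\]
Divide by $X$, let $X\to\infty$, and then let $M\to\infty$. The right side tends to 0 by Proposition~\ref{tail}. Since $\prod_p|\kappa|_p=\kappa^{-1}$ and $\prod_p\nu_p=\VV^{-1}$, equation (\ref{trunc}) yields
\[
\lim_{X\to\infty}\frac{N^{(i)}(\phi;\kappa X)}{X}=\frac1{2n_i}\prod_p\beta_p(\Sigma_p).
\]
A quintic field with Galois group $S_5$ has no nontrivial automorphism. So by Theorem~\ref{byproducts}(b), removing the weights from (\ref{exact}) changes the sum by $o(X)$. This proves Theorem~\ref{byproducts}(a). With no local conditions, and with the value (\ref{beta}) of $\beta_p$, it is Theorem~\ref{main}. $\Box$

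\end{document}
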